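\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\mean{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\Reals{\mathbb{R}}
\def\Coms{\mathbb{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sinc{\operatorname{sinc}}
\def\cf#1{\mathbf{1}\{#1\}}
\def\ip#1{\langle #1\rangle}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\tr{^{\mathsf T}}
\def\toi{\to\infty}

\begin{document}
\begin{center}
\large\textbf{Law of two-sided exit by a L\'evy process with semiconvex jump density}\\[1.5ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chi expanded the law of first exit from an interval by a spectrally positive strictly stable process into a series of residues. We prove the expansion for non-monotone L\'evy processes of any positive index whose jump density is semiconvex on each side of the origin, under a positivity condition at the length of the interval. Jumps may go both ways, points may be polar, and no scaling property is assumed. The root functions of the killed generator are complete, and under the Hartman--Wintner condition the series converges uniformly at every positive time. If the exponent is regularly varying, the series converges absolutely with its terms grouped at most in pairs, and with no grouping outside one explicit borderline case. We also construct an irreducible process with smooth transition densities for which the expansion fails at every time.
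\end{abstract}

\section{Introduction}
Let $X$ be a real L\'evy process with L\'evy measure $\Pi$ and $\mean_0 e^{\ii\xi X_t}=e^{-t\Psi(\xi)}$. Let $\tau$ be its first exit time from $I=(0,a)$. The two-sided exit problem asks for the joint law of $\tau$, $X_{\tau-}$ and $X_\tau$. For a spectrally positive strictly stable process of index $\alpha\in(1,2)$, Chi \cite{chi} wrote this law, and the transition density of the killed process, as absolutely convergent series over the roots of the Mittag-Leffler function $E_{\alpha,\alpha}$. His proof uses the scale function formula for the killed resolvent and the asymptotics of $E_{\alpha,\alpha}$. Neither is available for a general process with jumps in both directions.

Such a series is an eigenfunction expansion of the killed generator. In the symmetric case the spectral theorem supplies it, and precise eigenvalue asymptotics are known for a large class \cite{kkm}. Without symmetry, even completeness of the root functions needs proof. Bertoin \cite{bertoin97} found the leading term for spectrally one-sided processes. For non-self-adjoint convolution operators on an interval, Pal'tsev obtained expansions when the symbol is rational \cite{pal72} and eigenvalue asymptotics when the kernel is homogeneous \cite{pal03}. On a half-line, Kwa\'snicki \cite{kw} obtained generalized eigenfunction expansions for a class of processes with completely monotone jumps.

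Section \ref{s:series} extends Chi's series to a class containing every non-monotone process of positive index with completely monotone jumps. Its members include the two-sided stable, tempered stable and normal inverse Gaussian processes, many of which do not hit points. The proof rests on a local description of the large eigenvalues, established in Section \ref{s:det}. There a $2\times2$ determinant takes the place of $E_{\alpha,\alpha}$. It is asymptotically a sum of two oscillating terms and a term due to one jump across the whole interval. Section \ref{s:fail} shows that the expansion is false for general irreducible processes with smooth densities. We do not claim that our conditions are necessary. In particular, driftless processes of index zero are not treated.

Several ideas come from elsewhere. Dividing a symbol by its zeros before factorizing it is used in \cite{kw}. Lemma \ref{l:stable} is a variant of the finite section method \cite{gf}. A balance between an exponential term and a power term also governs the eigenvalues of certain non-Hermitian Toeplitz matrices \cite{dgk,bgs}. The example in Section \ref{s:fail} is modeled on the small solutions of delay equations \cite{henry}.

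We now set up notation and recall the facts that will be used.

\paragraph{Multipliers.}
Put $D=-\ii\,\dd/\dd x$ and $\ip{f,g}=\int fg$. Transposes, written $A\tr$, refer to this bilinear pairing. Functions on an interval are extended by zero. If $m(u)=\widehat\mu(u)=\int e^{\ii uy}\mu(\dd y)$ for a finite complex measure $\mu$, then $m(D)f(x)=\int f(x+y)\mu(\dd y)$. Write $\|m\|_W=|\mu|(\Reals)$, $T_J(m)=\mathbf 1_Jm(D)\mathbf 1_J$ and $T_+=T_{(0,\infty)}$.

Call a sequence $m_n=\widehat\mu_n$ \emph{tight} if the measures $|\mu_n|$ are bounded and tight. Products of tight sequences are tight. By Plancherel's theorem, so are sequences bounded in $H^1(\Reals)$. If a tight sequence converges a.e., then it converges locally uniformly to a transform $m$, and $m_n(D)\to m(D)$ strongly on $L^1$.

\paragraph{Factorizations.}
A subscript $+$ or $-$ marks the transform of a measure on $[0,\infty)$ or $(-\infty,0]$. Then $T_+(m_+)T_+(m)T_+(m_-)=T_+(m_+mm_-)$. Krein's theorem \cite[Ch.~I]{gf} states that if $s\in1+\widehat{L^1}$ has no real zeros and has winding number $0$, then $s=s_+s_-$, where $1/s_\pm$ are of the same type as $s_\pm$. Hence $T_+(s)$ is invertible on each $L^p(0,\infty)$, with inverse $T_+(1/s_-)T_+(1/s_+)$.

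For a L\'evy process with exponent $\psi$, let $\phi_+$ and $\phi_-$ be the characteristic functions of its supremum and infimum up to an independent standard exponential time. Then $\phi_+\phi_-=1/(1+\psi)$, and the $1$-resolvent of the process killed outside $(0,\infty)$ is $T_+(\phi_-)T_+(\phi_+)$. In the closed upper half-plane, $1/\phi_+$ is the exponent of a killed subordinator, so it is finite and $O(1+|u|)$. See \cite[Ch.~VI]{bertoin}.

\paragraph{Killed processes.}
Let $P_t=e^{-tB}$ be the semigroup on $L^2(I)$ of $X$ killed at $\tau$, and let $G=(1+B)^{-1}$. By duality \cite[Ch.~II]{bertoin}, $P_t\tr$ is the killed semigroup of $-X$, which is $P_t$ conjugated by the reflection of $I$. The domains of $B$ and $B\tr$ contain $C_c^\infty(I)$. For $f$ in the domain of $B$, we have $Bf=\Psi(D)f$ as distributions on $I$. Adding an independent compound Poisson process with L\'evy measure $\mu$ adds $\mu(\Reals)-T_I(\widehat\mu)$ to $B$, as one sees by conditioning on its first jump. The letter $C$ denotes constants that may change from line to line.

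\section{Series for the distribution of first exit}\label{s:series}
We use the following conditions.
\begin{itemize}
\item[(A)] For some $a'>a$ and $C_0\ge0$, $\Pi$ has a density $\nu$ on $(-a',a')$ such that $\nu(y)+C_0y^2$ is convex on $(-a',0)$ and on $(0,a')$.
\item[(B)] $\limsup_{\xi\toi}\log|\Psi(\xi)|/\log\xi>0$.
\item[(C)] Either $\nu(-a)>0$, or $X$ has no negative jumps and is not a subordinator. The same holds for $-X$.
\end{itemize}
Condition (B) holds if $X$ has a Gaussian part, or a positive Blumenthal--Getoor index, or bounded variation and a nonzero drift. Statements about densities also use the Hartman--Wintner condition
\begin{align}\label{e:HW}
\Re\Psi(\xi)/\log\xi\toi,\qquad \xi\toi .
\end{align}
Under \eqref{e:HW}, $P_t$ has a bounded kernel $l_t(x,y)$. We take the version that satisfies the Chapman--Kolmogorov equation everywhere. For a finite set $\Lambda$ of isolated eigenvalues of $B$, let $\cE_\Lambda$ be the Riesz projection. Then
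\[
P_t\cE_\Lambda=\sum_{\lambda\in\Lambda}\operatorname{Res}\big(e^{qt}(q+B)^{-1},\,q=-\lambda\big).
\]
Its kernel is $l^\Lambda_t(x,y)=\ip{l_s(x,\cdot),P_{t-2s}\cE_\Lambda l_s(\cdot,y)}$, for any $0<s<t/2$. An eigenvalue $\lambda$ of finite multiplicity contributes $e^{-\lambda t}$ times a polynomial in $t$. Multiplicity always means algebraic multiplicity.

\begin{theorem}\label{t:main}
Assume {\rm(A)--(C)}. Then $G$ is compact, and the spectrum of $B$ can be partitioned into finite sets $\Lambda_1,\Lambda_2,\dots$ such that, for some integer $m$,
\begin{align}\label{e:main}
\sum_k\|\cE_{\Lambda_k}G^m\|<\infty,\qquad \sum_k\cE_{\Lambda_k}G^m=G^m .
\end{align}
In particular, the root functions of $B$ are complete in $L^2(I)$.

Assume \eqref{e:HW} as well. Then for any partition satisfying \eqref{e:main}, all $t,t_0>0$, $x,y\in I$ and $j\ge0$,
\begin{align}\label{e:kernel}
l_t(x,y)=\sum_k l^{\Lambda_k}_t(x,y),\qquad
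\sum_k\sup_{t\ge t_0}\sup_{x,y\in I}|\partial_t^jl^{\Lambda_k}_t(x,y)|<\infty .
\end{align}
For $y\in I$ and $y+u\notin I$,
\begin{align}\label{e:jump}
\pr_x\{\tau\in\dd t,\,X_{\tau-}\in\dd y,\,X_\tau-X_{\tau-}\in\dd u\}
=\sum_k l^{\Lambda_k}_t(x,y)\,\dd t\,\dd y\,\Pi(\dd u).
\end{align}
For every bounded Borel function $g$, with $v_g(y)=\mean_y\,g(X_{\tau-},X_\tau)$,
\begin{align}\label{e:exit}
\frac{\mean_x[g(X_{\tau-},X_\tau);\,\tau\in\dd t]}{\dd t}
=-\sum_k\int_I\partial_tl^{\Lambda_k}_t(x,y)\,v_g(y)\,\dd y .
\end{align}
\end{theorem}

By \eqref{e:jump}, the exit time and the jump are independent given $X_{\tau-}=y\in I$. Formula \eqref{e:exit} also covers continuous exit through either end. The next result removes the grouping. Let $\Psi_a(\xi)=\Psi(\xi)-\int_{|y|\ge a}(1-e^{\ii\xi y})\Pi(\dd y)$.

\begin{theorem}\label{t:abs}
Assume {\rm(A)} and {\rm(C)}. Suppose $\Psi(\xi)\sim\omega\,\xi^\alpha L(\xi)$ as $\xi\toi$, where $|\omega|=1$, $\alpha>0$ and $L>0$ is slowly varying. Then \eqref{e:main} holds for a partition in which all but finitely many $\Lambda_k$ have total multiplicity at most two. Suppose further that
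\begin{align}\label{e:border}
\frac{\alpha(\alpha+1)}a\quad\text{is not a limit point of}\quad
\frac{\xi\,|\Im\Psi_a(\xi)|}{|\Psi(\xi)|\log\xi}\quad\text{as }\xi\toi .
\end{align}
Then all but finitely many eigenvalues are simple, and every $\Lambda_k$ can be taken to be a single point.
\end{theorem}

\begin{remark}
The ratio in \eqref{e:border} tends to $\infty$ whenever $\omega\ne1$. It tends to $0$ or $\infty$ for every stable process with any drift, and for every normal inverse Gaussian process. So for all non-monotone processes in these families, and all $a$, the series \eqref{e:kernel}--\eqref{e:exit} converge absolutely term by term.

If $X$ is spectrally positive and $W^{(q)}$ is the scale function of $-X$, the kernel of $(q+B)^{-1}$ is
\[
W^{(q)}(a-x)W^{(q)}(y)/W^{(q)}(a)-W^{(q)}(y-x)
\]
\cite[Theorem 8.7]{kyp}. The last term is entire in $q$ and has no residues. For $W^{(q)}(x)=x^{\alpha-1}E_{\alpha,\alpha}(qx^\alpha)$, formulas \eqref{e:kernel}--\eqref{e:exit} therefore give the two series of \cite{chi}. The analytic continuation in the space variable obtained there is not considered here.
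\end{remark}

\subsection{Small jumps and the choice of scales}
Fix $\gamma\in(0,1)$ with $3\gamma$ less than the upper limit in (B), and put $\delta=\gamma a/25$. We may assume $a'<2a$. Define
\[
\nu_0(y)=\big(\nu(y)+C_0y^2-N|y|\big)_+\cf{0<|y|\le\delta},
\]
with $N$ so large that the bracket is negative at $\pm\delta$. Then $\nu_0$ is convex on each half-line, and it vanishes on a half-line not charged by $\Pi$.

If $\nu(0+)>0$, then $\nu-\nu_0=Ny-C_0y^2$ for small $y>0$. If $\nu(0+)=0$, then $\nu_0=0$ on $(0,\delta]$, and $\nu+C_0y^2$ has a bounded monotone derivative there. The left side is similar. Multiply $\nu-\nu_0$ by a smooth cutoff that equals $1$ on $[-a,a]$ and is supported in $(-a',a')$. The result is a function $\nu_1$ whose second derivative is a finite measure on $\Reals$, and $\nu_1(\pm a)=\nu(\pm a)$.

Let $X^0$ be the L\'evy process with exponent $\Psi_0(\xi)=\Psi(\xi)-\int(1-e^{\ii\xi y})(\Pi(\dd y)-\nu_0(y)\dd y)$, and let $-B^0$ be its killed generator. Then $\Psi-\Psi_0$ is bounded, and for a real constant $\kappa$,
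\begin{align}\label{e:split}
B=B^0+\kappa-T_I(\widehat\nu_1).
\end{align}
Convexity gives $\nu_0(x)=\int_{(0,\delta]}(y-x)_+\nu_0''(\dd y)$ for $x>0$, and similarly for $x<0$. Hence
\begin{align}\label{e:mix}
\Psi_0(\xi)=2\int_0^1(1-v)\Psi_*(v\xi)\,\dd v,\qquad (\xi^2\Psi_0)''=2\Psi_*,
\end{align}
where $\Psi_*$ is a L\'evy exponent with L\'evy measure $\Pi_*(\dd y)=\frac12y^2\nu_0''(\dd y)$ on $0<|y|\le\delta$. Both exponents are entire. With $s_*^2$ the Gaussian coefficient of $\Psi_*$ and $\sinc v=v^{-1}\sin v$,
\begin{align}\label{e:sinc}
\Re\Psi_0(\xi)=\frac{s_*^2\xi^2}{12}+\int\big(1-\sinc^2(\xi y/2)\big)\Pi_*(\dd y).
\end{align}

Put $H(r)=\sup_{|\xi|\le r}|\Psi_0(\xi)|$ and $V(r)=s_*^2r^2+\int\min(1,r^2y^2)\Pi_*(\dd y)$. There is a real $b_r$ with $\Psi_*(\xi)=\ii b_r\xi+O(V(r))$ on $[-r,r]$. Thus $\Psi_0(r)=\ii b_rr/3+O(V(r))$, while $V(r)\le C\Re\Psi_0(r)$ by \eqref{e:sinc}. With \eqref{e:mix}, this gives
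\begin{align}\label{e:compare}
H(r)\le\sup_{|\xi|\le r}|\Psi_*(\xi)|\le C|\Psi_0(r)|,\qquad r|\Psi_0'(r)|\le C|\Psi_0(r)|.
\end{align}

Given a sequence $r=r_n\toi$, write
\[
R=H(r),\quad \ell=ar,\quad J=(0,\ell),\quad \eta_n=6\ell^{-1}\log r,\quad \psi_n(u)=\Psi_0(ru)/R .
\]
Call the sequence \emph{admissible} if $R\ge r^\gamma$, the functions $\Psi_*(r\,\cdot)/R$ converge locally uniformly on $\Reals$, and $\psi=\lim\psi_n$ satisfies $|\psi(u)|\toi$ as $|u|\toi$. The limits are then L\'evy exponents, and $\psi$ again has the form \eqref{e:mix}. Let $U_n$ and $U$ be the probability measures with transforms $1/(1+\psi_n)$ and $1/(1+\psi)$.

\begin{lemma}\label{l:scales}
Admissible sequences exist, and each has the following properties.
\begin{itemize}
\item[\rm(i)] If $|\vartheta_n|\le2\eta_n$, then $\psi_n(\cdot+\ii\vartheta_n)\to\psi$ locally uniformly on $\Reals$, and locally in $C^2$ on $\Reals\setminus\{0\}$.
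\item[\rm(ii)] $U_n$ and $U$ are absolutely continuous, and $U_n\to U$ in total variation. If $|\vartheta_n|\le\eta_n$, then $\int|e^{\vartheta_ny}-1|\,U_n(\dd y)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $F(t)=\log H(e^t)$ is continuous and nondecreasing, and $F(T)\ge3\gamma T$ for some arbitrarily large $T$. Let $\mu$ be the image under $F$ of Lebesgue measure on $[0,T]$. By the Hardy--Littlewood maximal inequality, the closed intervals $Y$ with $\mu(Y)>7|Y|/\gamma$ cover a set of measure less than $\gamma T$. Choose $t_0\in(0,T)$ with $F(t_0)\in[\gamma T,2\gamma T]$ outside this set. Then
\[
|F(t)-F(t_0)|\ge\tfrac\gamma7|t-t_0|,\qquad 0\le t\le T .
\]
Since $H(2r)\le4H(r)$, both $t_0$ and $T-t_0$ tend to $\infty$ with $T$. Take $r=e^{t_0}$, so that $R\ge r^\gamma$. For fixed $u>0$ and large $T$, the ratio $H(ru)/R$ is at most $u^{\gamma/7}$ if $u<1$, and at least $u^{\gamma/7}$ if $u>1$. By \eqref{e:compare}, the first bound makes the laws with exponents $\Psi_*(r\,\cdot)/R$ tight, so the exponents converge along a subsequence. The second bound gives $|\psi(u)|\toi$.

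(i) For real $\xi$ and $\theta$,
\[
\Psi_*(\xi+\ii\theta)-\Psi_*(\xi)=\Psi_*(\ii\theta)+\ii s_*^2\xi\theta-\int(1-e^{\ii\xi y})(1-e^{-\theta y})\Pi_*(\dd y).
\]
By the Cauchy--Schwarz inequality, its modulus is at most $C(1+\theta^2)e^{\delta|\theta|}(1+|\Psi_*(\xi)|^{1/2})$. By the choice of $\delta$, this is $o(R)$ for $\xi=O(r)$ and $|\theta|\le12a^{-1}\log r$. Now use \eqref{e:mix}.

(ii) We have $U_n\to U$ weakly. None of these measures has atoms, since their transforms vanish at infinity. By \eqref{e:compare}, $|\widehat U_n'(u)|\le C/|u|$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $U_{n,N}$ have transform $(1-\chi(u/N))\widehat U_n(u)$. By Plancherel's theorem, $yU_{n,N}(\dd y)$ has a density with $L^2$ norm at most $CN^{-1/2}$. Splitting at $|y|=N^{-1/2}$ gives
\[
|U_{n,N}|(\Reals)\le CN^{-1/4}+C\sup_xU_n\big([x-N^{-1/2},x+N^{-1/2}]\big).
\]
This tends to $0$ as $N\toi$, uniformly in $n$. For fixed $N$, the measure $U_n-U_{n,N}$ is the convolution of $U_n$ with a fixed $L^1$ function, so it converges in $L^1$. This proves the first claim. By (i), $\int e^{j\vartheta_ny}U_n(\dd y)=1/(1+\psi_n(-\ii j\vartheta_n))\to1$ for $j=1,2$. Hence $\int(e^{\vartheta_ny}-1)^2U_n(\dd y)\to0$.
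\end{proof}

Let $-B_n$ be the generator of the process with exponent $\psi_n$ killed outside $J$, and let $G_n=(1+B_n)^{-1}$. The strong Markov property at the exit time gives
\begin{align}\label{e:hunt}
\|G_ng\|_\infty\le2\|\widehat U_n(D)g\|_\infty,\qquad g\in L^\infty(J).
\end{align}
Since $U_n\in L^1$, the operator $G_n$ is compact on $L^\infty(J)$. By duality and interpolation it is compact on $L^2(J)$. By \eqref{e:split}, $G$ is compact.

\subsection{The choice of contours}
Let $\psi$ be the limit along an admissible sequence. Call $z\in\Coms\setminus\{0\}$ \emph{tame} if there are distinct $\zeta_1,\zeta_2\in\Coms\setminus\{0\}$ with two properties. First, with $p(u)=(u-\zeta_1)(u-\zeta_2)$, the function
\begin{align}\label{e:tame}
\frac{\psi(u)-z}{\psi(u)+1}\cdot\frac{u^2+1}{p(u)}
\end{align}
extends continuously to $\Reals$, has no zeros there, and has winding number $0$. Second, $\psi'(\zeta_1)\ne\psi'(\zeta_2)$ if both $\zeta_j$ are real. The first property implies that a real $\zeta_j$ is a simple zero of $\psi-z$.

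\begin{lemma}\label{l:tame}
There is a rectangle with $0$ in its interior whose boundary consists of tame points. If $\psi(u)=\omega u^\alpha$ for $u>0$, then every $z\ne0$ is tame.
\end{lemma}

\begin{proof}
Let $\rho=\Re\psi$. If $\rho\equiv0$, then $\psi(u)=\ii bu$ with $b\ne0$. In this case every $z\ne0$ is tame: take $\zeta_1=z/(\ii b)$ and any $\zeta_2\ne\zeta_1$ with $b\Im\zeta_2<0$.

Suppose $\rho\not\equiv0$. We first find a level $x_0>0$ that $\rho$ attains at exactly one $u_0>0$, with $\rho'(u_0)>0$. The function $f=1-\sinc^2$ increases on $[0,\pi]$ and is at least $1-\pi^{-2}$ beyond $\pi$. Since $\sinc^2$ is unimodal between consecutive zeros, the total negative variation of $f$ is at most $\sum_{k\ge1}(k\pi)^{-2}=1/6$. So its negative variation on $[0,v]$ is at most $f(v)/5$. By the analogue of \eqref{e:sinc} for $\psi$, the same bound holds for $\rho$.

Fix $0<x<\rho(\infty)$, and let $u_1$ be the largest solution of $\rho(u)=x$. The set $\{\rho(u):0<u\le u_1,\ \rho'(u)\le0\}$ has measure at most $\int_0^{u_1}(\rho')_-\le x/5$. Take $x_0\in(0,x)$ outside it. Then $\rho'>0$ at every positive solution of $\rho=x_0$, so there is exactly one such solution.

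Next, every $z$ with $\Re z=x_0$ is tame. Put $b_1=\Im(z-\psi(u_0))$ and $b_2=-\Im(z-\psi(-u_0))$. For small $t>0$, let $\zeta_1=u_0+\ii tb_1$ and $\zeta_2=-u_0+\ii tb_2$. Up to a factor close to $1$, the quotient $(\psi-z)/p$ equals
\begin{itemize}
\item $(\psi(u)-z)/(u^2-u_0^2)$, outside small neighborhoods of $\pm u_0$;
\item $-\ii b_j/(2u_0(u-\zeta_j))$, near $\Re\zeta_j$ if $b_j\ne0$;
\item $\psi'(\zeta_j)/(2\zeta_j)$, near $\zeta_j$ if $b_j=0$.
\end{itemize}
Each of these has positive real part, and so does $1+\psi$. Thus \eqref{e:tame} has a continuous argument bounded by $3\pi/2$ in modulus. Since \eqref{e:tame} tends to $1$ at $\pm\infty$, its winding number is $0$. Also $\psi'(u_0)\ne\psi'(-u_0)$, because the real parts have opposite signs.

Finally, a point $z$ that is joined to $-1$ in $\Coms\setminus\psi(\Reals)$ is tame with $\zeta_j=\pm\ii$. So the rectangle $[-M,x_0]\times[-M,M]$ works when $M>\max_{|u|\le u_0}|\psi(u)|$. If $\psi(u)=\omega u^\alpha$ with $\Re\omega>0$, then every $x_0>0$ can be used, and every $z\ne0$ with $\Re z\le0$ is joined to $-1$.
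\end{proof}

\subsection{Contour integration}
The following result replaces the asymptotics of the Mittag-Leffler function. Its proof is deferred to Section \ref{s:det}.

\begin{prop}\label{p:det}
Assume {\rm(A)--(C)}. Let $(r_n)$ be admissible, let $z$ be tame, and let $z_n\to z$. Put $\lambda_n(w)=\kappa+R(z_n+w/\ell)$. Along a subsequence there are functions $d_n$, and a linear combination $d\not\equiv0$ of at most three functions $e^{tw}$, $t\in\Coms$, such that on each bounded disc, for large $n$:
\begin{itemize}
\item[\rm(i)] $d_n$ is analytic, and $d_n\to d$ uniformly;
\item[\rm(ii)] the multiplicity of $\lambda_n(w)$ as an eigenvalue of $B$ equals the order of $w$ as a zero of $d_n$;
\item[\rm(iii)] $R\,\|(B-\lambda_n(w))^{-1}\|\le r^5/|d_n(w)|$.
\end{itemize}
If $d$ has a multiple zero, then $\zeta_1$ and $\zeta_2$ are real, and there are $\zeta_{j,n}\to\zeta_j$ with
\begin{align}\label{e:double}
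\psi_n(\zeta_{j,n})=z_n,\qquad \ell\Im\zeta_{j,n}=\pm\log(rR)+O(1),
\end{align}
the sign being the same for $j=1,2$.
\end{prop}

Let $\mathscr S_n$ be the spectrum of $(B-\kappa)/R$, and let $Z$ be a compact set of tame points. Then there is $\varrho>0$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] A disc of radius $10\varrho/\ell$ centered in $Z$ contains at most two points of $\mathscr S_n$, counted with multiplicity.
\item[(b)] If $z'$ lies in such a disc and $\operatorname{dist}(z',\mathscr S_n)\ge\varrho/(2\ell)$, then $R\,\|(B-\kappa-Rz')^{-1}\|\le r^6$.
\end{itemize}
Indeed, if (a) failed for every $\varrho$, then Proposition \ref{p:det} and Hurwitz's theorem would give a limit $d$ with a zero of order at least $3$ at $0$. The Vandermonde determinant rules this out. If (b) failed at points $z_n$ along a subsequence, the corresponding $d_n$ would have no zeros in $|w|<\varrho/2$. Then $d(0)\ne0$, which contradicts (iii).

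\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Z$ be the boundary of the rectangle in Lemma \ref{l:tame}. Form the union of the open discs of radius $\varrho/\ell$ centered in $\mathscr S_n$. By (a), the components that meet $Z$ have at most two discs each, and there are $O(\ell)$ of them. Add these components to the open rectangle, and map the resulting set by $z\mapsto\kappa+Rz$ to get $\Omega_n$. The boundary of $\Omega_n$ has length $O(R)$. On it, $|1+\lambda|\ge R/C$ and (b) applies. By the residue theorem, the Riesz projection $\cE_n$ of the eigenvalues in $\Omega_n$ satisfies
\[
\|G^m-\cE_nG^m\|=\Big\|\frac1{2\pi\ii}\int_{\partial\Omega_n}\frac{(B-\lambda)^{-1}}{(1+\lambda)^m}\,\dd\lambda\Big\|\le Cr^6R^{-m}.
\]
For $m\ge7/\gamma$ this is $O(1/r)$. Pass to a subsequence along which the $\Omega_n$ increase and $\sum1/r_n<\infty$. The eigenvalues in the successive differences of the $\Omega_n$ form a partition satisfying \eqref{e:main}. Completeness follows because $G^m$ has dense range.

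Now assume \eqref{e:HW}. We show that $B^jP_t$ is bounded for all $j$ and all $t>0$. By \cite[Ch.~2, Theorem 4.9]{pazy}, this holds for a contraction semigroup provided that
\begin{align}\label{e:pazy}
\|(1+\ii b+B)^{-1}\|=o(1/\log|b|),\qquad b\to\pm\infty .
\end{align}
Let $\bar P_t$ be the free semigroup compressed to $I$. The kernel $\bar P_t-P_t$ is nonnegative, with marginals at most $1-P_t1$ and $1-P_t\tr1$. Hence
\[
|\ip{(\bar P_t-P_t)f,\bar f}|\le\frac12\int_I|f|^2(2-P_t1-P_t\tr1)\le\Re\ip{f-P_tf,\bar f}.
\]
By Fatou's lemma, $(2\pi)^{-1}\int\Re\Psi\,|\widehat f|^2\le2\Re\ip{Bf,\bar f}$ on the domain of $B$.

Let $\|f\|_2=1$ and $M=\|(1+\ii b+B)f\|_2$. Given $\varepsilon>0$, condition \eqref{e:HW} gives $\Re\Psi(\xi)\ge32M$ for $|\xi|\ge N=C_\varepsilon e^{\varepsilon M}$. So the part $f_N$ of $f$ with frequencies in $[-N,N]$ has $\|f-f_N\|_2\le1/4$ and $\|f_N\|_\infty\le\sqrt N$. Multiply $f_N$ by a cutoff in $C_c^\infty(I)$ that equals $1$ at distance more than $1/(32N)$ from the ends. This gives $g\in C_c^\infty(I)$ with $\|f-g\|_2\le1/2$ and $\|g\|_{H^2}\le CN^2$. Pairing $(1+\ii b+B)f$ with $\bar g$ yields $|b|/2\le M+CN^2$. Thus $\log|b|\le2\varepsilon M+C_\varepsilon'$, which proves \eqref{e:pazy}.

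For $t\ge t_0=3s$ we have $\partial_t^jP_{t-2s}\cE_\Lambda=\cE_\Lambda G^m(1+B)^m(-B)^jP_sP_{t-3s}$. The functions $l_s(x,\cdot)$ and $l_s(\cdot,y)$ are uniformly bounded, so \eqref{e:main} implies \eqref{e:kernel}. By the compensation formula, the left side of \eqref{e:jump} is $l_t(x,y)\,\dd t\,\dd y\,\Pi(\dd u)$. By the Markov property, $\mean_x[g(X_{\tau-},X_\tau);\tau>t]=\int_Il_t(x,y)v_g(y)\,\dd y$. Inserting \eqref{e:kernel} gives \eqref{e:jump} and, after differentiation, \eqref{e:exit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abs}]
Here (B) holds and $H(r)\sim r^\alpha L(r)$. By \eqref{e:compare}, every sequence $r_n\toi$ has an admissible subsequence, with $\psi(u)=\omega u^\alpha$ for $u>0$. So the argument for (a) and (b) applies to all large real $r$, with $Z$ the unit circle.

For a large eigenvalue $\lambda$, choose $r$ with $H(r)=|\lambda-\kappa|$, and draw the open disc of radius $\varrho H(r)/(ar)$ about $\lambda$. By regular variation, the ratio of the radii of intersecting discs tends to $1$. By (a), all but finitely many components of the union have total multiplicity at most two, and the number of eigenvalues of modulus at most $x$ grows at most polynomially in $x$. Take the eigenvalues in each component as one set $\Lambda_k$, and the remaining small eigenvalues as single points. Integrating over the boundary of a component and using (b) gives $\|\cE_{\Lambda_k}G^m\|\le C|\lambda|^{6/\gamma-m}$ for large $\lambda\in\Lambda_k$. So $\sum_k\cE_{\Lambda_k}G^m$ converges absolutely for large $m$. The sum agrees with $G^m$ on root functions, hence everywhere by Theorem \ref{t:main}.

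If no limit $d$ has a multiple zero, then (a) holds with one point in place of two, and the second assertion follows in the same way. Suppose some $d$ has a multiple zero, with $|z|=1$. Then $\psi-z$ has two real zeros, so $\omega=z=1$, and we may take $\zeta_1=1$ and $\zeta_2=-1$. Since $\psi_n(-\bar\zeta_{2,n})=\bar z_n$, Lemma \ref{l:scales}(i) gives
\[
\zeta_{1,n}+\bar\zeta_{2,n}=2\ii\Im z_n/(\alpha+o(1)).
\]
Taking imaginary parts and using \eqref{e:double}, we get $\Im z_n=O(1/\ell)$. With $v=\Re\zeta_{1,n}\to1$, we also have $z_n=\psi_n(v)+\ii(\alpha+o(1))\Im\zeta_{1,n}$. Therefore
\[
|\Im\psi_n(v)|\sim\frac{\alpha\log(rR)}\ell\sim\frac{\alpha(\alpha+1)\log r}{ar}.
\]
Since $\nu_1$ has bounded variation, $\Im(\Psi_a-\Psi_0)(\xi)=O(1/\xi)$. So \eqref{e:border} fails along $\xi=rv$.
\end{proof}

\section{The characteristic determinant}\label{s:det}
This section proves Proposition \ref{p:det}. Write $z'=z_n+w/\ell$. All limits below hold along every bounded sequence of values of $w$, and hence uniformly on bounded sets.

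\subsection{Division by the zeros}
If $\zeta_j$ is not real, put $\zeta_{j,n}=\zeta_j$. If it is real, let $\zeta^*$ denote the point of the strip $|\Im u|\le\eta_n$ nearest to $\zeta$. By Lemma \ref{l:scales}(i), the map $\zeta\mapsto\zeta^*+(z_n-\psi_n(\zeta^*))/\psi'(\zeta_j)$ is a contraction of a small disc about $\zeta_j$. Its fixed point $\zeta=\zeta_{j,n}$ tends to $\zeta_j$ and satisfies
\begin{align}\label{e:root}
\psi_n(\zeta^*)+\psi'(\zeta_j)(\zeta-\zeta^*)=z_n .
\end{align}
Pass to a subsequence with $\ell|\Im\zeta_{j,n}|/\log r\to L_j\in[0,\infty]$. Choose $L_0\in(4,5)\setminus\{L_1,L_2\}$, and put $\theta_n=L_0\ell^{-1}\log r$.

If $L_j>L_0$, call $j$ \emph{frozen} and set $\zeta_j'=\zeta_{j,n}$. If $L_j<L_0$, call $j$ \emph{moving}. In that case $\psi_n(\zeta_{j,n})=z_n$, and the same contraction with $z'$ in place of $z_n$ gives an exact zero $\zeta_j'$ of $\psi_n-z'$. It is analytic in $w$, and
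\begin{align}\label{e:move}
\ii\ell(\zeta_j'-\zeta_{j,n})=t_jw+o(1),\qquad t_j=\ii/\psi'(\zeta_j).
\end{align}
Define $p_n(u)=(u-\zeta_1')(u-\zeta_2')$, $\sigma_n=(\psi_n-z')/p_n$ and $\sigma=(\psi-z)/p$.

\begin{lemma}\label{l:div}
We have $\sigma_n=\widehat\mu_n$, where the measures $e^{\theta_n|y|}|\mu_n|(\dd y)$ are bounded and tight. Moreover, $\sigma_n\to\sigma$ on $\Reals$.
\end{lemma}

\begin{proof}
The function $\sigma_n$ is bounded and analytic on $|\Im u|\le\theta_n$, and it converges to $\sigma$ on $\Reals\setminus\{\zeta_1,\zeta_2\}$. By Cauchy's theorem, it suffices to show that $\sigma_n(\cdot+\ii\vartheta)$ is tight for $\vartheta=\pm\theta_n$. We use a smooth partition of unity.

The functions $\psi_n(\cdot+\ii\vartheta)-\psi_n(\ii\vartheta)$ are the exponents of Esscher transforms, and they converge to $\psi$. So their L\'evy triplets are bounded and their L\'evy measures have uniformly small tails. Apply their generators to $e^{-|x|}/2$, whose second derivative is a finite measure with exponential tails. This shows that $(\psi_n(u+\ii\vartheta)-z')/(1+u^2)$ is tight. After cutting out neighborhoods of the real $\zeta_j$, the factor $(1+u^2)/p_n(u+\ii\vartheta)$ is $1$ plus a sequence bounded in $H^1$. This settles the part away from the real $\zeta_j$.

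Near a real $\zeta_j$, consider $(\psi_n(u)-z')/(u-\zeta_j')$ on $\Im u=\vartheta$. If $j$ is moving, it is uniformly bounded and Lipschitz by Lemma \ref{l:scales}(i), which suffices. If $j$ is frozen, write $\zeta=\zeta_j'$. By \eqref{e:root}, the quotient equals
\[
\psi_n'(\zeta^*)+\frac{\psi_n(u)-\psi_n(\zeta^*)-\psi_n'(\zeta^*)(u-\zeta^*)}{u-\zeta}
+\frac{(\psi_n'(\zeta^*)-\psi'(\zeta_j))(\zeta-\zeta^*)-w/\ell}{u-\zeta}.
\]
The second term is uniformly bounded and Lipschitz because $|u-\zeta^*|\le|u-\zeta|$. The $W$ norm of the third is at most $(o(1)|\zeta-\zeta^*|+|w|/\ell)/(|\Im\zeta|-\theta_n)$, which tends to $0$.
\end{proof}

\subsection{An invertible comparison operator}
Fix $c>0$ so large that $\tilde p=p+c$ has one zero $u_+$ in the open upper half-plane and one zero $u_-$ in the open lower half-plane. Put $\tilde p_n=p_n+c$ and
\[
A_n=B_n-z'+cT_J(\sigma_n).
\]
This operator has the domain of $B_n$ and the symbol $\tilde p_n\sigma_n$. With $h=c\sigma-1-z$, the function
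\[
s=\frac{(\psi-z)\tilde p}{(\psi+1)p}=1+h\widehat U
\]
lies in $1+\widehat{L^1}$. Since $z$ is tame, Krein's theorem gives $s=s_+s_-$. Put $m_\pm=\phi_\pm/s_\pm$, where $\phi_\pm$ are the factors of $1/(1+\psi)$. The functions $m_\pm$ have no zeros in their closed half-planes, and $(\psi-z)m_+m_-=p/\tilde p$.

\begin{lemma}\label{l:stable}
For large $n$, $A_n^{-1}$ exists and is uniformly bounded on $L^1(J)$, $L^2(J)$ and $L^\infty(J)$. It converges strongly on $L^1(0,\infty)$ to $T_+(m_-)T_+(m_+)$, and the transposes converge likewise. Conjugation by $e^{\theta_nx}$ changes $(A_n^{-1})\tr$ by $o(1)$ in the operator norm on $L^1$.
\end{lemma}

\begin{proof}
We have $A_nG_n=F_n:=1+T_J(h_n)G_n$, where $h_n=c\sigma_n-1-z'$. The laws of the supremum and infimum at an exponential time converge when the exponents do, and the probability of reaching a distant end point tends to $0$. Hence $G_n\to G_+=T_+(\phi_-)T_+(\phi_+)$ strongly on $L^1(0,\infty)$. By Lemma \ref{l:div}, $F_n\to F_+=1+T_+(h)G_+$ in the same sense. The transposes converge too. The operator $F_+$ is invertible on $L^1$ and $L^\infty$, because
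\[
1+T_+(\phi_+)T_+(h)T_+(\phi_-)=T_+(s)
\]
is invertible. This identity also gives $G_+F_+^{-1}=T_+(m_-)T_+(m_+)$. Reflection gives the same conclusions when the origin is moved to $\ell$. When it is moved to points whose distance from both ends tends to $\infty$, the limit of $F_n$ is $s(D)$, which is also invertible.

Suppose that $\|g_n\|_\infty=1$ and $\|F_ng_n\|_\infty\to0$ along a subsequence. Consider any weak$^*$ limit of translates of the $g_n$. Since the transposes converge strongly, this limit is either zero or, up to a shift, in the kernel of one of the three limit operators. So it is zero. As $U_n\to U$ in $L^1$, it follows that $\widehat U_n(D)g_n\to0$ uniformly. By \eqref{e:hunt}, $\|G_ng_n\|_\infty\to0$, and then $\|g_n\|_\infty\to0$, a contradiction.

Since $F_n-1$ is compact, $F_n$ is therefore uniformly invertible on $L^\infty$. The same is true of $1+G_nT_J(h_n)$, which is the reflection of $F_n\tr$. This gives the bound on $L^1$, and interpolation gives it on $L^2$. Strong convergence of $A_n^{-1}=G_nF_n^{-1}$ follows. The transpose is the same operator built from the reflected data.

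Finally, the kernel of $G_n$ is dominated by that of $\widehat U_n(D)$. By Lemmas \ref{l:scales}(ii) and \ref{l:div}, conjugation by $e^{\pm\theta_nx}$ changes $G_n$ and $T_J(h_n)$ by $o(1)$ in norm. This proves the last claim.
\end{proof}

\subsection{Reduction to a matrix}
Put $\epsilon=1/(rR)$. Since $R\le Cr^2$, we have $r^{-4}=o(\epsilon)$. Also $\epsilon\ell\to0$. By \eqref{e:split}, rescaling $I$ to $J$ turns $(B-\kappa)/R$ into $\cB=B_n-K$, where $Kf=k*f$ on $J$ and
\[
k(x)=\epsilon\,\nu_1(-x/r),\qquad \|k\|_\infty\le C\epsilon,\qquad \|k'\|_\infty+|k''|(\Reals)\le C\epsilon/r .
\]
Let $\Gamma_j(x)=\ii e^{\ii\zeta_j'x}\cf{x>0}$ if $\Im\zeta_{j,n}\ge0$, and $\Gamma_j(x)=-\ii e^{\ii\zeta_j'x}\cf{x<0}$ otherwise. These are uniformly bounded on $[-3\ell,3\ell]$, and $\Gamma=(\Gamma_1-\Gamma_2)/(\zeta_1'-\zeta_2')$ is a fundamental solution of $p_n(D)$. Two integrations by parts give $\Gamma_j*k=-k/\zeta_j'+O(\epsilon/r)$ on $[-\ell,\ell]$. Hence, on that interval,
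\begin{align}\label{e:ktilde}
\tilde k:=k+c\,\Gamma*k=\frac{\tilde p_n(0)}{p_n(0)}\,k+O(\epsilon/r).
\end{align}
The operator $\tilde Kf=\tilde k*f$ on $J$ has norm $O(\epsilon\ell)=o(1)$ on every $L^p$. So $\cA=A_n-\tilde K$ is uniformly invertible, and $Q=(\cB-z')\cA^{-1}$ is uniformly bounded on $L^2(J)$. Since $p_n(D)\tilde k=\tilde p_n(D)k$, we have $p_n(D)\cA f=\tilde p_n(D)(\cB-z')f$ as distributions on $J$. That is,
\begin{align}\label{e:intertwine}
\tilde p_n(D)\,Q=p_n(D).
\end{align}

The kernel of $p_n(D)$ on $J$ is spanned by $e_j(x)=C_{j,n}e^{\ii\zeta_j'x}$, $j=1,2$. We choose $C_{j,n}>0$ independent of $w$, so that $\sup_J|e_j|=1$ at $w=0$. Fix $\varphi_0\in C_c^\infty(0,1)$ with $\widehat\varphi_0(u_+)\ne0$ and $\widehat\varphi_0(-u_-)\ne0$, and let $\varphi_1=\varphi_0(\ell-\cdot)$. The kernel of $\tilde p_n(D)$ is spanned by $e^{\ii u_+x}$ and $e^{\ii u_-(x-\ell)}$. On it, $|\ip{g,\varphi_0}|+|\ip{g,\varphi_1}|$ is comparable to $\|g\|_2$, uniformly for large $n$. Define the matrix $M$ by
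\[
M_{ij}=\ip{Qe_j,\varphi_i},\qquad i=0,1,\quad j=1,2 .
\]
It is analytic in $w$, and uniformly bounded since $Q$ is also uniformly bounded on $L^\infty$.

Both $p_n(D)$ and $\tilde p_n(D)$ map $L^2(J)$ onto $H^{-2}(J)$. Locally in $w$, let $Y$ be an analytic right inverse of $p_n(D)$. Compose $Q$ on the right with the isomorphism $(g,c_1,c_2)\mapsto Yg+c_1e_1+c_2e_2$, and on the left with the isomorphism $g\mapsto(\tilde p_n(D)g,\ip{g,\varphi_0},\ip{g,\varphi_1})$. By \eqref{e:intertwine}, the result is block triangular on $H^{-2}\oplus\Coms^2$, with diagonal blocks $1$ and $M$. Multiplication by analytic invertible families preserves multiplicities \cite{gs}. So the zeros of $\det M$ give the eigenvalues of $\cB$, with their multiplicities.

For $g\in L^2(J)$, let $g_1=g+c\,\Gamma*g$ on $J$. Then $\|g_1\|_2\le C\ell\|g\|_2$, and $Qg_1-g$ lies in the kernel of $\tilde p_n(D)$ by \eqref{e:intertwine}. If $\det M\ne0$, this error can be removed by adding to $g_1$ a combination of $e_1$ and $e_2$. Since $\|e_j\|_2\le C\ell^{1/2}$,
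\begin{align}\label{e:res}
\|(\cB-z')^{-1}\|\le C\|Q^{-1}\|\le C\ell^{3/2}/|\det M| .
\end{align}

\subsection{Asymptotics of the entries}
Put $f_j=A_n^{-1}e_j$ and $y_{i,n}=(A_n^{-1})\tr(B_n\tr-z')\varphi_i$.

\paragraph{The oscillating terms.}
On $J$ we have $(B_n\tr-z')\varphi_0=\sigma_n(-D)p_n(-D)\varphi_0$. By Lemmas \ref{l:div} and \ref{l:stable}, both $y_{0,n}$ and $e^{\theta_nx}y_{0,n}$ converge in $L^1(0,\infty)$ to the same limit $y_0$. For $\Im v>0$, the operator $T_+(m_-)T_+(m_+)$ maps $e^{\ii vx}$ to
\[
\frac{m_+(v)}{2\pi\ii}\int_\Reals\frac{m_-(u)e^{\ii ux}}{u-v}\,\dd u ,
\]
a Fourier integral in the $L^2$ sense that vanishes for $x<0$. Pairing it with $(\psi(-D)-z)\varphi_0$ gives
\[
\widehat y_0(v)=\frac{m_+(v)}{2\pi\ii}\int_\Reals\frac{p(u)\widehat\varphi_0(u)}{\tilde p(u)m_+(u)(u-v)}\,\dd u .
\]
In the upper half-plane, $\widehat\varphi_0$ decays rapidly and $1/m_+$ grows at most linearly. Taking the residues at $v$ and $u_+$, we get
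\begin{align}\label{e:y0}
\widehat y_0(v)=\frac{p(v)}{\tilde p(v)}\widehat\varphi_0(v)+c_*\frac{m_+(v)}{u_+-v},\qquad
c_*=\frac{-c\,\widehat\varphi_0(u_+)}{\tilde p'(u_+)m_+(u_+)}\ne0 .
\end{align}
By continuity this holds for real $v$ as well.

If $\Im\zeta_j\ge0$, put $a_{0j}=\widehat y_0(\zeta_j)=c_*m_+(\zeta_j)/(u_+-\zeta_j)$. Otherwise put $a_{0j}=1$. When $\Im\zeta_j'\ge-\theta_n$, dominated convergence gives $\ip{e_j,y_{0,n}}=(a_{0j}+o(1))e_j(0)$. When $\Im\zeta_j'<-\theta_n$, we have $|e_j(x)|\le e^{-\theta_n(\ell-x)}$, so both $\ip{e_j,y_{0,n}}$ and $e_j(0)$ are $O(r^{-4})$. By reflection, $y_{1,n}(\ell-\cdot)$ converges to a limit $y_1$ with the same properties. Thus there are constants $a_{ij}\ne0$ with
\begin{align}\label{e:osc}
\ip{e_j,y_{0,n}}=(a_{0j}+o(1))e_j(0)+o(\epsilon),\qquad
\ip{e_j,y_{1,n}}=(a_{1j}+o(1))e_j(\ell)+o(\epsilon).
\end{align}
The reflected form of \eqref{e:y0}, at $v=0$, also gives
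\begin{align}\label{e:b0}
b_0:=\frac{\tilde p(0)}{p(0)}\int y_1-\int\varphi_0\ne0 .
\end{align}

\paragraph{The long jumps.}
Fix $\rho_0\in C_c^\infty(-1,1)$ with integral $1$, and put $\rho=(1-D/\zeta_j')\rho_0$. Then $\int\rho=1$, and convolution with $\rho$ annihilates $e^{\ii\zeta_j'x}$. Let $g_j=\rho*f_j$. Each derivative of $g_j$ is uniformly bounded, and $(\tilde p_n\sigma_n)(D)g_j=\rho*e_j=0$ on $[1,\ell-1]$.

Using fixed cutoffs, split $g_j$ into a part supported in $[-1,2]$, a part supported in $[\ell-2,\ell+1]$, and a middle part in $C_c^\infty(J)$. Applying $A_n$ to the middle part gives $(\tilde p_n\sigma_n)(D)g_j$ minus the images of the two end parts. Since $\sigma_n$ is tight, this has the form $v_{0,n}+v_{1,n}(\ell-\cdot)$ with each sequence $v_{i,n}$ relatively compact in $L^1$. Now apply Lemma \ref{l:stable} at both ends. Every subsequence has a further subsequence along which
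\begin{align}\label{e:layers}
g_j=g^{(0)}+g^{(1)}(\ell-\cdot)+o(1)\quad\text{in }L^1(\Reals),
\end{align}
with fixed $g^{(0)},g^{(1)}\in L^1$. In particular, $\|g_j\|_1\le C$.

We have $\|k-k*\rho\|_\infty\le C\epsilon/r$ and $\|f_j\|_1\le C\|e_j\|_1$. With \eqref{e:ktilde}, this gives, uniformly on $J$,
\begin{align}\label{e:Kf}
Kf_j=k*g_j+O(\epsilon\|e_j\|_1/r),\qquad
\tilde Kf_j=\frac{\tilde p_n(0)}{p_n(0)}\,k*g_j+O(\epsilon\|e_j\|_1/r).
\end{align}
Both are $O(\epsilon)$. By the Neumann series, $\cA^{-1}e_j=A_n^{-1}(e_j+\tilde Kf_j+o(\epsilon))$, where the error is in the supremum norm. Hence
\begin{align}\label{e:M}
M_{ij}=\ip{e_j,y_{i,n}}+\ip{\tilde Kf_j,y_{i,n}}-\ip{Kf_j,\varphi_i}+o(\epsilon),
\end{align}
and the second and third terms are $O(\epsilon)$.

\subsection{The limit of the determinant}
Pass to a subsequence along which the matrix with rows $(e_1(0),e_2(0))$ and $(e_1(\ell),e_2(\ell))$ converges at $w=0$. Neither column of the limit is zero. In each case below, $d_n$ is $\det M$ divided by a constant that is at least $\epsilon$. So parts (ii) and (iii) of Proposition \ref{p:det} follow from the reduction to $M$ and \eqref{e:res}.

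\paragraph{Neither row tends to zero.}
Take $d_n=\det M$. By \eqref{e:osc} and \eqref{e:M},
\[
d_n=a_{01}a_{12}\,e_1(0)e_2(\ell)-a_{02}a_{11}\,e_2(0)e_1(\ell)+o(1).
\]
By \eqref{e:move}, each product converges to a multiple of an exponential in $w$, possibly a constant. At least one limit is nonzero. If both are, then both indices are moving, and $t_1\ne t_2$ by tameness. Thus $d\not\equiv0$, and its zeros are simple.

\paragraph{One row tends to zero.}
Replacing $X$ by $-X$ if necessary, assume that $e_j(\ell)\to0$ for $j=1,2$. Then $\ell\Im\zeta_{j,n}\toi$, $e_j(0)=1$ and $\|e_j\|_1=o(r)$.

We first show that $\nu(-a)>0$. Otherwise, by (C), $X^0$ has no negative jumps and is not a subordinator. Its Laplace exponent $\chi(\theta)=-\Psi_0(\ii\theta)$ has $\chi'(\theta_0)>0$ for some $\theta_0>0$, and the L\'evy--Khintchine formula gives $\Re\chi'(\theta)\ge\chi'(\theta_0)$ for $\Re\theta\ge\theta_0$. So in the half-plane $\Im u\ge\theta_0/r$, the function $\psi_n$ is univalent and tends to infinity at infinity. There the meromorphic function
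\[
\frac{(\psi_n-z')\tilde p_n}{(\psi_n+1)p_n}
\]
tends to $1$ at infinity. On the boundary line it converges uniformly to $s$, by Lemmas \ref{l:scales} and \ref{l:div}. By the argument principle, its numerator and denominator have equally many zeros in the half-plane. The denominator has at least three: $\zeta_1'$, $\zeta_2'$, and a zero of $1+\psi_n$ on the imaginary axis. The numerator has at most two. This is a contradiction.

Next we identify the limits in \eqref{e:layers}. By Lemma \ref{l:stable}, $f_j$ converges weak$^*$ to $f_j^\infty=T_+(m_-)T_+(m_+)e^{\ii\zeta_jx}$, and $f_j(\ell-\cdot)$ converges weak$^*$ to $0$. So $g^{(1)}=0$, and $g^{(0)}$ is the convolution of $f_j^\infty$ with a compactly supported function of integral $1$. Therefore
\[
b_j:=\int g^{(0)}=\lim_{\theta\downarrow0}\int_0^\infty e^{-\theta x}f_j^\infty(x)\,\dd x
=\lim_{\theta\downarrow0}\frac{m_+(\zeta_j)m_-(-\ii\theta)}{\theta-\ii\zeta_j}
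=\frac{\ii\,m_+(\zeta_j)m_-(0)}{\zeta_j}.
\]
It follows that $k*g_j=b_jk+o(\epsilon)$ uniformly. For fixed $x$, $k(\ell-x)/\epsilon\to\nu(-a)$. By \eqref{e:osc}, \eqref{e:b0}, \eqref{e:Kf} and \eqref{e:M},
\[
M_{0j}=a_{0j}+o(1),\qquad
M_{1j}=(a_{1j}+o(1))e_j(\ell)+\epsilon\big(\nu(-a)b_0b_j+o(1)\big).
\]
Consequently,
\begin{align}\label{e:three}
\det M=(a_{01}a_{12}+o(1))e_2(\ell)-(a_{02}a_{11}+o(1))e_1(\ell)+(b_*+o(1))\epsilon ,
\end{align}
where $b_*=\nu(-a)b_0(a_{01}b_2-a_{02}b_1)$. This constant is nonzero, because
\[
a_{01}b_2-a_{02}b_1=\ii c_*m_-(0)m_+(\zeta_1)m_+(\zeta_2)\,
\frac{u_+(\zeta_1-\zeta_2)}{\zeta_1\zeta_2(u_+-\zeta_1)(u_+-\zeta_2)}\ne0 .
\]

Let $d_n$ be $\det M$ divided by the value of $\max(\epsilon,|e_1(\ell)|,|e_2(\ell)|)$ at $w=0$. A frozen index has $e_j(\ell)=O(r^{-4})=o(\epsilon)$ and contributes nothing to the limit. By \eqref{e:move} and \eqref{e:three}, along a subsequence $d_n$ converges to a combination of $1$ and the functions $e^{t_jw}$ with $j$ moving. The coefficients are not all zero and the exponents are distinct, so $d\not\equiv0$. A multiple zero requires three nonzero coefficients. In that case both indices are moving and $|e_j(\ell)|\asymp\epsilon$, which is \eqref{e:double}. This proves Proposition \ref{p:det}.\qed

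\section{Failure of the series for an irreducible process}\label{s:fail}
One might hope that Theorem \ref{t:main} holds whenever $X$ has smooth transition densities and the killed process is irreducible. The next result disproves this.

\begin{theorem}\label{t:fail}
Let $a>0$ and $\alpha\in(1/2,1)$, and let $S$ be the subordinator with Laplace exponent $\theta^\alpha$. There is a continuous $\nu\ge0$, supported in $[0,a]$ and positive at $a/2$, with the following property. Let $X$ be the sum of $-S$ and an independent compound Poisson process with L\'evy density $\nu$. Then for no $t\ge0$ is the range of $P_t$ contained in the closed span of the root functions of $B$.
\end{theorem}

This process satisfies (B) and \eqref{e:HW}, and from any point of $I$ it can reach any subinterval before exit. Yet no grouping of the residues represents $l_t$ at any time. The density constructed below has $\nu(a-s)\asymp s^\alpha$ as $s\downarrow0$, so (A) and (C) fail at the point $a$. It is chosen so that the contribution of one jump across $I$ cancels that of several jumps.

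\begin{proof}
\emph{The resolvent of $-S$.} Let $-B_S$ be the killed generator of $-S$, and let $Nf(x)=\int_x^a\nu(y-x)f(y)\,\dd y$. Then $B$ differs from $B_S-N$ by a constant. For $\Re\zeta\ge1$, the operator $(B_S-\zeta^\alpha)^{-1}$ is convolution with the function on $(0,\infty)$ whose Laplace transform is $1/(\theta^\alpha-\zeta^\alpha)$. Deforming the inversion contour, we find that this function is $c_\zeta e^{\zeta x}+\rho_\zeta(x)$, where $c_\zeta=\zeta^{1-\alpha}/\alpha$ and
\[
\rho_\zeta(x)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{v^\alpha e^{-vx}\,\dd v}{(v^\alpha e^{\ii\pi\alpha}-\zeta^\alpha)(v^\alpha e^{-\ii\pi\alpha}-\zeta^\alpha)} .
\]
The denominator is comparable in modulus to $(v^\alpha+|\zeta|^\alpha)^2$, so $\|\rho_\zeta\|_1\le C|\zeta|^{-\alpha}$. With $e_0(x)=e^{-\zeta x}$ and $e_a(x)=e^{\zeta(x-a)}$,
\begin{align}\label{e:volterra}
(B_S-\zeta^\alpha)^{-1}g=Vg+c_\zeta e^{\zeta a}\ip{g,e_0}e_a,
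\end{align}
where $V$ is convolution on $I$ with $\rho_\zeta(x)\cf{x>0}-c_\zeta e^{\zeta x}\cf{x<0}$. For real $\zeta\toi$, scaling shows that $-\zeta^\alpha V$ is an approximate identity.

\emph{Estimates.} Write $n(s)=\nu(a-s)$. Consider the Banach space of real functions on $(0,a]$ that vanish on $[3a/4,a]$, with norm $\|n\|_*=\|n\|_\infty+\|n'\|_1+\|sn''\|_1$. One integration by parts bounds $Ne_a$ and $N\tr e_0$ by $C\|n\|_*/|\zeta|$, and the kernels of $VN$ and $NV$ by $C\|n\|_*|\zeta|^{-\alpha}$. The exponential part of $VNe_a(x)$ is $-c_\zeta\int_0^{a-x}s\,n(x+s)e^{-\zeta s}\,\dd s$. Integrating this by parts twice gives $\|VNe_a\|_\infty\le C\|n\|_*|\zeta|^{-1-\alpha}$.

Put $\Delta_m(\zeta)=\ip{N(VN)^{m-1}e_a,e_0}$. Then
\begin{align}\label{e:Delta}
\Delta_1(\zeta)=\int_0^as\,n(s)e^{-\zeta s}\,\dd s,\qquad
|\Delta_m(\zeta)|\le(C\|n\|_*)^m|\zeta|^{-2-\alpha}\quad(m\ge2),
\end{align}
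and the corresponding bound holds for $\Delta_m$ as an $m$-linear form in $n$. Let $h_m[n]$ be the inverse Laplace transform of $-\Delta_m$. Inverting on $\Re\zeta=1+1/s$ gives $|h_m[n](s)|\le(C\|n\|_*)^ms^{1+\alpha}e^s$. Since $\alpha>1/2$, the Paley--Wiener theorem gives $\|h_m[n]''\|_{L^2(0,a)}\le(C\|n\|_*)^m$, and $h_m[n]$ vanishes at $0$ together with its derivative. For small $\|n\|_*$, let $h[n]=\sum_{m\ge2}h_m[n]$ and $\Delta=\sum_{m\ge1}\Delta_m$.

\emph{Choice of $\nu$.} Fix $n_1\in C_c^\infty(a/4,3a/4)$ with $n_1\ge0$ and $n_1(a/2)>0$. For $n=n_1$ and real $\zeta\toi$,
\[
-\zeta^{2+\alpha}\Delta_2(\zeta)=\ip{-\zeta^\alpha V(\zeta Ne_a),\,\zeta N\tr e_0}\to b:=\int_0^an_1(x)n_1(a-x)\,\dd x>0 .
\]
The left side is bounded and analytic in $\Re\zeta>1$. By Montel's theorem it has the same limit in every sector $|\arg\zeta|\le\theta<\pi/2$. Inversion on $\Re\zeta=1/s$ and dominated convergence give $h_2[n_1](s)\sim bs^{1+\alpha}/\Gamma(2+\alpha)$ as $s\downarrow0$. Fix $s_0<a/8$ with $h_2[n_1](s)\ge s^{1+\alpha}/C$ on $(0,2s_0]$. Fix a smooth $\chi\ge0$ on $[0,a]$ that equals $1$ on $[0,s_0]$ and vanishes beyond $2s_0$.

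Hardy's inequality gives $\|\chi f/s\|_*\le C\|f''\|_{L^2(0,a)}$ when $f(0)=f'(0)=0$. So for small $\varepsilon>0$, the map
\[
n\mapsto\varepsilon n_1+\chi\,h[n]/s
\]
is a contraction of the ball $\|n\|_*\le2\varepsilon\|n_1\|_*$. Its fixed point has $\|n-\varepsilon n_1\|_*=O(\varepsilon^2)$. Hence $h[n](s)=\varepsilon^2h_2[n_1](s)+O(\varepsilon^3s^{1+\alpha})$, which is positive on $(0,2s_0]$ for small $\varepsilon$. Thus $n\ge0$, and $n(s)\asymp s^\alpha$ near $0$. This defines $\nu$. By \eqref{e:Delta}, $\Delta$ is the Laplace transform of $s\,n(s)-h[n](s)$, which vanishes on $(0,s_0)$. Therefore
\begin{align}\label{e:cancel}
|\Delta(\zeta)|\le Ce^{-s_0\Re\zeta},\qquad \Re\zeta\ge2 .
\end{align}

\emph{Incompleteness.} For small $\varepsilon$ we have $\|NV\|\le1/2$. So $Y(\zeta)=((1-NV)^{-1})\tr e_0$ is a bounded analytic function with values in $L^2(I)$, and $\|Y(\zeta)\|_2\ge\zeta^{-1/2}/C$ for real $\zeta$. Let $y(s)$ be the inverse Laplace transform of $\zeta^{-4}Y(\zeta)$. The lower bound shows that $y(s_1)\ne0$ for some $s_1\in(0,s_0)$.

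Let $v$ be a root function. For large $\Re\zeta$, the equation $(B_S-N-\zeta^\alpha)f=v$ has a solution in the same finite-dimensional root space, bounded in $\zeta$. Put $g=v+Nf$ and $\beta=c_\zeta e^{\zeta a}\ip{g,e_0}$. By \eqref{e:volterra}, $f=Vg+\beta e_a$, so $|\beta|\le C|\zeta|^2$. Also $g=(1-NV)^{-1}(v+\beta Ne_a)$. Pairing this with $e_0$ and using \eqref{e:cancel},
\[
\ip{v,Y(\zeta)}=\beta\big(c_\zeta^{-1}e^{-\zeta a}-\Delta(\zeta)\big)=O\big(|\zeta|^2e^{-s_0\Re\zeta}\big).
\]
Moving the line of inversion to the right gives $\ip{v,y(s_1)}=0$. So the root functions are not complete.

Finally, $B_S$ is the power of order $\alpha$ of the negative generator of the killed shift semigroup, so $e^{-tB_S}$ is an analytic semigroup. Its bounded perturbation $P_t$ is analytic too, and so is $P_t\tr$. Analytic semigroups are injective. Hence $P_t$ has dense range for every $t$, and this range cannot lie in a proper closed subspace.
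\end{proof}

\end{document}
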